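\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title[The Reichstein--Youssin invariant]{The Reichstein--Youssin invariant in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Youssin obtained a birational invariant of a $G$-variety from the weights at the fixed points of a finite abelian subgroup of $G$. Their theorem requires characteristic zero, finite stabilizers and a variety of the least possible dimension. We remove these three restrictions simultaneously. In higher dimension the role of the fixed points is played by the non-ruled fixed components of the largest possible dimension. For finite reduced stabilizers we refine the theorem to a scissors congruence of cones. The proofs use neither resolution of singularities nor weak factorization.
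\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ be a linear algebraic group over $k$. Let $H\subset G$ be a finite abelian subgroup of rank $r\ge1$ whose order is invertible in $k$, and let $A$ be its character group, written additively. By a \emph{$G$-variety} we mean an irreducible quasi-projective variety $X$ with a $G$-action whose scheme-theoretic stabilizers are trivial on a dense open set. We put $n=\dim X-\dim G$.

Suppose that
\begin{itemize}
\item[(i)] $k$ has characteristic zero,
\item[(ii)] $n=r$, and
\item[(iii)] all $H$-fixed points have finite stabilizers.
\end{itemize}
For $X$ smooth and $x\in X^H$, Reichstein and Youssin defined $i(X,x,H)\in\bigwedge^rA/{\pm1}$ as the exterior product of the weights of $H$ on $T_xX/T_x(Gx)$. They proved that birational smooth projective $G$-varieties satisfying (i)--(iii) have the same set of values of $i$ \cite[Theorem 1.1]{RY}.

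The purpose of this paper is to remove (i), (ii) and (iii). We assume throughout that
\begin{equation}\label{e.standing}
G^0\text{ is reductive and the centralizer }C_G(H)\text{ is finite.}
\end{equation}
This holds for every finite $G$. It also holds whenever the theorem of Reichstein and Youssin is not vacuous; see Remark~\ref{rem.standing}.

Let $X$ be a smooth $G$-variety. Every component $F$ of $X^H$ has dimension at most $n-r$ (Proposition~\ref{prop.dim}). We call $F$ \emph{extremal} if $\dim F=n-r$. Let $U$ be the group of automorphisms of $\bigwedge^rA$ generated by $-1$ and the normalizer $N_{G^0}(H)$. In Section~\ref{s.def} we attach to each extremal component an element $i(X,F,H)\in\bigwedge^rA/U$. Recall that a variety is \emph{ruled} if it is birational to a product $B\times\bbP^1$. In particular, a point is not ruled. Our main result is the following.

\begin{thm}\label{thm.main}
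Let $X$ and $Y$ be birationally isomorphic smooth projective $G$-varieties. For every non-ruled extremal component $F$ of $X^H$ there is an extremal component $E$ of $Y^H$ such that $E$ is birational to $F$ and $i(Y,E,H)=i(X,F,H)$.
\end{thm}

There is no condition on the characteristic, the dimension or the stabilizers. If $n=r$, the theorem applies to every $H$-fixed point.

Call a point \emph{good} if its stabilizer is finite and reduced, and call $F$ good if its general point $x$ is. If $F$ is good and extremal, then $H$ has exactly $r$ nonzero weights $\chi_1,\dots,\chi_r$ on $T_xX/T_x(Gx)$. We write $\det F=\pm\chi_1\wedge\dots\wedge\chi_r$. This formula has no meaning when the stabilizers are infinite, since there are then more than $r$ nonzero weights. Nevertheless the invariant has a canonical extension.

\begin{thm}\label{thm.ext}
There is a unique way to define $i(X,F,H)\in\bigwedge^rA/U$, for all extremal components of all smooth $G$-varieties, so that

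(a) $i(X,F,H)$ is the class of $\det F$ if $F$ is good, and

(b) $i(X',F',H)=i(X,F,H)$ if a birational $G$-morphism $X'\to X$ maps $F'$ dominantly to $F$.
\end{thm}

We have $U=\{\pm1\}$ if $G$ is finite, and also for the subgroups of projective linear groups studied in \cite[Lemma 8.1]{RY}. In general $U$ cannot be replaced by $\{\pm1\}$ in Theorem~\ref{thm.ext}, and neither half of \eqref{e.standing} can be dropped; see Section~\ref{s.ex}.

\subsection*{Counting fixed components}
For good components one can say more. Let $\chi_F\colon\bbZ^r\to A$ send the $j$th basis vector to $\chi_j$. Let $\sigma_F$ be a copy of the positive orthant in $\operatorname{Hom}(\bbZ^r,\bbR)$.

\begin{thm}\label{thm.cones}
In the situation of Theorem~\ref{thm.main}, suppose that all non-ruled extremal components $F\subset X^H$ and $E\subset Y^H$ are good. Then $\bigsqcup_F\sigma_F$ and $\bigsqcup_E\sigma_E$ can be cut into finitely many $r$-dimensional rational polyhedral cones with disjoint interiors, and the pieces can be matched bijectively, so that the following holds. If $\sigma\subset\sigma_F$ is matched with $\sigma'\subset\sigma_E$, then $E$ is birational to $F$, and there is $M\in\mathrm{GL}_r(\bbZ)$ with $\chi_E=\chi_F\circ M$ and $\sigma'=M^t\sigma$.
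\end{thm}

Matched components have $\det E=\pm\det F$, so this theorem contains \cite[Theorem 1.1]{RY}. Kontsevich, Pestun and Tschinkel describe their symbol group $\mathcal M_r(H)$ by means of cones in \cite[\S4]{KPT}. Because $H$ has rank $r$, it coincides with their group $\mathcal B_r(H)$. Hence the sum of the symbols $[\chi_1,\dots,\chi_r]\in\mathcal B_r(H)$, taken over the extremal components of a given non-ruled birational type, is the same for $X$ and $Y$. In particular, for $G=H$ and $n=r$, the class $\beta(X)$ of \cite{KPT} is a birational invariant in every characteristic prime to $|H|$.

\subsection*{Linear representations over a base}
For an $r$-dimensional representation $V$ of $H$, let $\det V$ be the exterior product of its weights. When the base is a point, the next result is the classification of \cite[Theorem 7.1]{RY}. Part (b) shows that ruled components must be excluded from Theorem~\ref{thm.main}.

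\begin{cor}\label{cor.lin}
Let $V$, $W$ be faithful $r$-dimensional representations of $H$, and let $B$, $B'$ be smooth projective varieties with trivial action.

(a) If $B$ is not ruled, then the $H$-varieties $B\times V$ and $B'\times W$ are birational if and only if $B$ is birational to $B'$ and $\det V=\pm\det W$.

(b) If $B$ is ruled, then $B\times V$ and $B\times W$ are always birational.
\end{cor}

\subsection*{Earlier work}
For finite groups in characteristic zero, the invariant of \cite{RY} has grown into the theories of \cite{KPT} and of Kresch and Tschinkel \cite{KT1}; see the survey \cite{KT2}. These theories record the birational types of fixed loci and rest on equivariant weak factorization. In that setting weak factorization would also yield our theorems, but it is not available in positive characteristic. We do not prove that the whole class $\beta(X)$, which also involves ruled and non-extremal components, is invariant in positive characteristic.

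The slices and leading monomials of Section~\ref{s.branch} come from \cite{RY}. Gille and Reichstein \cite{GR} used valuations of higher rank in place of resolution to bound the essential dimension of connected groups in any characteristic. Section~\ref{s.red} is modelled on the stabilizer reduction of Kirwan \cite{Ki} and Edidin--Rydh \cite{ER}, which requires linearly reductive stabilizers. Section~\ref{s.proof} follows Abhyankar's proof that exceptional divisors over smooth varieties are ruled \cite{Ab}. It needs an equivariant relative of the uniformization theorem of Knaf and Kuhlmann \cite{KK}, which we prove directly.

\section{Fixed points and blowups}\label{s.fixed}

Nothing above changes if $G$ is replaced by $G^0H$, so we assume $G=G^0H$. The fixed scheme of a linearly reductive group scheme on a smooth variety is smooth, and its tangent spaces are the spaces of invariants \cite[A.8.10]{CGP}. We use this freely. In particular, $\g^H=0$, where $\g$ is the Lie algebra of $G$. Weights and eigenvectors refer to $H$ unless another group is named.

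Let $q\ge2$ be the smallest invariant factor of $A$. Then $\bigwedge^rA=\bigwedge^r(A/qA)\simeq\bbZ/q$, and any $r$ generators of $A$ form a basis of $A/qA\simeq(\bbZ/q)^r$.

\begin{lem}\label{lem.torus}
Let $\theta\in A$, and let $h\in H$ generate $H/\ker\theta$. Then $T=C_G(\ker\theta)^0$ is a torus, and $t\mapsto t^{-1}hth^{-1}$ maps $T$ onto itself.
\end{lem}

\begin{proof}
The group $T$ is reductive \cite[A.8.12]{CGP}. The automorphism $h$ has finitely many fixed points in $T$, so $T$ is solvable \cite[10.12]{St} and hence a torus. The endomorphism in question has finite kernel.
\end{proof}

For a smooth point $x$ of $X$ fixed by $H$, consider the exact sequence
\[
0\to\g_x\to\g\to T_xX\to N_x\to0 .
\]
Here $\g_x$ is the Lie algebra of the stabilizer $G_x$, and $x$ is good if and only if $\g_x=0$. We write $\g x$ for the image of $\g$ in $T_xX$. Let $K_x\subset N_x$ be the subspace killed by $\g_x$. Note that $N_x^H=T_x(X^H)$.

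\begin{lem}\label{lem.faithful}
(a) Every nontrivial linearly reductive subgroup scheme $D\subset G_x$ acts nontrivially on $N_x$.

(b) An eigenvector $\xi\in\g_x$ acts semisimply on $T_xX$ and nontrivially on $N_x$. As a vector field, it vanishes on a smooth $H$-stable subvariety $X^\xi$ through $x$ with tangent space $\ker\xi$.

(c) No nonzero vector of $N_x/K_x$ is killed by $\g_x$. If $\g_x\ne0$ then $N_x/K_x\neq0$.
\end{lem}

\begin{proof}
(a) Otherwise $G^0\times X^D\to X$ is smooth at $(1,x)$, and $X^D$ meets the locus of trivial stabilizers.

(b) If $\xi$ has weight $\theta$, it lies in the Lie algebra of the torus $T$ of Lemma~\ref{lem.torus}. Let $D\subset T$ be the intersection of the kernels of the characters whose differentials kill $\xi$. This is the smallest subgroup scheme of $T$ whose Lie algebra contains $\xi$. Hence it lies in $G_x$ and is normalized by $H$. In any $D$-module, $\xi$ is semisimple and its kernel is the space of invariants. Apply (a) and put $X^\xi=X^D$.

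(c) The space $\g_x$ is spanned by eigenvectors $\xi$, and for these $\xi^2z=0$ implies $\xi z=0$.
\end{proof}

Let $X$ be smooth. Let $Z_e\subset X$ be the $G$-stable determinantal subscheme on which $\g\otimes\cO_X\to T_X$ has rank at most $\dim G-e$. Suppose $\dim\g_x=e$. A vector is tangent to $Z_e$ at $x$ if and only if the derivative of this map along it sends $\g_x$ into $\g x$. That is,
\begin{equation}\label{e.tangent}
T_xZ_e/\g x=K_x .
\end{equation}

Let $X'\to X$ be the blowup of a smooth $G$-stable subvariety $C$ with normal bundle $\cN$. A component of $X'^H$ is either the strict transform of a component of $X^H$, or the projectivization of a weight subbundle of $\cN$ over a component of $C^H$.

Let $x\in C^H$, and let $x'\in X'^H$ correspond to an eigenline $L\subset\cN_x$. Since $\g^H=0$, the stabilizer $\g_{x'}$ of $L$ in $\g_x$ is the annihilator of $L$. By the snake lemma, $N_{x'}$ has a filtration, stable under $H$ and $\g_{x'}$, with quotients
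\begin{equation}\label{e.filtration}
L^{-1}\otimes\bigl(\cN_x/(L+\g_xL)\bigr),\qquad T_xC/\g x,\qquad L .
\end{equation}

\begin{prop}\label{prop.dim}
Let $X$ be a smooth $G$-variety and $F$ be a component of $X^H$.

(a) $\dim F\le n-r$.

(b) If $F$ is extremal and lies in a smooth $G$-stable subvariety $C$, then the weights of the normal bundle of $C$ along $F$ are nonzero and distinct.
\end{prop}

\begin{proof}
(a) We use induction on $e=\dim\g_x$, where $x\in F$ is general. If $e=0$, then $\dim N_x=n$. The weights of $N_x$ generate $A$ by Lemma~\ref{lem.faithful}(a), so at least $r$ of them are nonzero.

Let $e>0$, and let $C$ be the closure of $GF$. Removing its singular locus from $X$, we may assume that $C$ is smooth. Since $C\subset Z_e$, the space $\cN_x$ surjects onto $N_x/K_x$ by \eqref{e.tangent}. By Lemma~\ref{lem.faithful}(c), some eigenline $L\subset\cN_x$ is not killed by $\g_x$. On the blowup of $C$, the fixed component through $L$ dominates $F$ and has smaller $e$.

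(b) The weights are nonzero because $T_xF\subset T_xC$. A repeated weight would give a fixed component of dimension greater than $n-r$ on the blowup of $C$.
\end{proof}

\section{Monomial branches}\label{s.branch}

Let $F\subset X^H$ be good and extremal, and let $x\in F$ be good. Choose $\dim G$ eigenfunctions vanishing at $x$ whose differentials restrict to a basis of $\g^*$. Their weights are nonzero, so they vanish on $F$. Near $x$ they cut out an $H$-stable smooth irreducible \emph{slice} $V$, which contains the generic point of $F$. After shrinking $V$, the action map $G^0\times V\to X$ is \'etale. It is $H$-equivariant if $H$ acts on $G^0$ by conjugation. Choose regular parameters $u_1,\dots,u_r$ of $\cO=\cO_{V,F}$ with weights $\chi_1,\dots,\chi_r$.

Let $\Omega$ be the set of total group orders on $\bbZ^r$ for which the basis vectors are positive. It is compact, being a closed subset of $\{\pm\}^{\bbZ^r\setminus0}$. We recall the standard properties of monomial valuations. For $\alpha\in\Omega$ there is a unique valuation $v_\alpha$ dominating $\cO$ with $v_\alpha(u^\lambda)=\lambda$ for all $\lambda\in\bbZ^r$. Its value group is $(\bbZ^r,\alpha)$ and its residue field is $k(F)$. Its ring is the filtered union of local rings $\cO_P$. Here $P$ ranges over the finitely generated monoids of $\alpha$-nonnegative vectors that contain the basis, and $\cO_P$ is the localization of $\cO[u^P]$ at the ideal generated by the nonconstant monomials.

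Let $R_\alpha=\varinjlim\cO_P^h$ be the henselization of the valuation ring. The \emph{branch} $\gamma_\alpha\in V(R_\alpha)\subset X(R_\alpha)$ is the natural point. The group $H$ acts on $R_\alpha$, trivially on the residue field, and $\gamma_\alpha$ is equivariant. Dividing by $u^\lambda$, we see that
\begin{equation}\label{e.weight}
\text{an eigenvector in $R_\alpha$ of value $\lambda$ has weight $\chi_F(\lambda)$.}
\end{equation}

The generic point of $\gamma_\alpha$ lies in every dense $G$-stable open subset of $X$. Thus we can apply a birational $G$-map $f\colon X\dashrightarrow Y$ to it. Suppose the result extends to a point $f(\gamma_\alpha)\in Y(R_\alpha)$, as it does when $Y$ is projective. The image of the closed point is then called the \emph{center} of the branch on $Y$. It is a scheme point of $Y^H$.

\begin{prop}\label{prop.transport}
Suppose that the center of $f(\gamma_\alpha)$ is the generic point of a good extremal component $E$ in the smooth locus of $Y$. Fix a slice $W$ and parameters $w_1,\dots,w_r$ for $E$. Then there are a branch $\delta_\beta\in W(R_\beta)$ of $E$ and an equivariant isomorphism $R_\beta\simeq R_\alpha$ under which
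\[
f(\gamma_\alpha)=g\,\delta_\beta
\]
for some $g\in G^0(R_\alpha)$ reducing to $1$. In particular $k(E)\simeq k(F)$, and the induced isomorphism $M$ of value groups satisfies $\chi_E=\chi_F\circ M$.
\end{prop}

\begin{proof}
The map $G^0\times W\to Y$ is \'etale and $R_\alpha$ is henselian. Hence there is a unique factorization $f(\gamma_\alpha)=g\delta$ with $\delta\in W(R_\alpha)$ and $g$ reducing to $1$. By uniqueness, $\delta$ is equivariant. Its generic point lies in every dense $G$-stable open subset of $Y$, so $\delta$ dominates $W$.

By \eqref{e.weight}, $\chi_F$ maps the values of $\delta^*w_1,\dots,\delta^*w_r$ to the weights of $E$. These weights generate $A$, which has rank $r$. The values are therefore linearly independent. It follows that the valuation induced on $k(W)$ is monomial, for some order $\beta$. We obtain an equivariant local embedding $R_\beta\subset R_\alpha$ with $\delta=\delta_\beta$.

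The point $g^{-1}\gamma_\alpha\in X(R_\alpha)$ is generically equal to $f^{-1}(\delta_\beta)$. So it is defined over $R_\alpha\cap\operatorname{Frac}R_\beta=R_\beta$. Factor it over the henselian ring $R_\beta$ as above, now using $G^0\times V\to X$. By uniqueness over $R_\alpha$, the factors are $g^{-1}$ and $\gamma_\alpha$. Thus $k(V)\subset\operatorname{Frac}R_\beta$, and the universal property of henselization gives $R_\beta=R_\alpha$.
\end{proof}

\section{Reduction of stabilizers}\label{s.red}

In this section $X$ is smooth, $F$ is extremal and $x\in F$ is general. The open set of general points will be shrunk finitely many times. Put $e=\dim\g_x$, and let $\psi_1,\dots,\psi_a$ be the nonzero weights of $K_x$, with multiplicity. Our aim is to show that $Z_e$ is smooth at $x$, although $G_x$ is not assumed to be linearly reductive.

\begin{lem}\label{lem.weights}
The sequence $\psi_1,\dots,\psi_a$ can be completed to a sequence of $r$ generators of $A$. So can $\psi_1,\dots,\psi_a,\chi$, for any weight $\chi$ of $N_x/K_x$.
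\end{lem}

\begin{proof}
We use induction on $e$. If $e=0$ then $K_x=N_x$ and the lemma is clear. If $e>0$, it suffices to prove the second assertion.

Blow up $C=\overline{GF}$ as in Proposition~\ref{prop.dim}. Let $x'$ correspond to the line $L\subset\cN_x$ of weight $\chi$. It is a general point of an extremal component, and $\dim\g_{x'}<e$. Let $\overline K$ be the image of $K_x$ in $\cN_x$. An eigenvector in $L+\g_xL$ either lies in $L$ or has the form $\xi z$, with $z\in L$ and $\xi$ an eigenvector. Since $L\not\subset\overline K$ and $\xi$ is semisimple, $\overline K\cap(L+\g_xL)=0$. By \eqref{e.filtration}, $N_{x'}$ has subquotients
\begin{equation}\label{e.trivial}
L^{-1}\otimes\overline K,\qquad T_xC/\g x,\qquad L,
\end{equation}
on which $\g_{x'}$ acts trivially.

We claim that $N'=N_{x'}/K_{x'}$ has no nonzero $H$-stable subquotient with trivial $\g_{x'}$-action. By Proposition~\ref{prop.dim}(b) and \eqref{e.tangent}, the weights of $N'$ are distinct. For an eigenvector $\xi\in\g_{x'}$, the decomposition $N'=\ker\xi\oplus\operatorname{im}\xi$ is $H$-stable. So each eigenvector $z\in N'$ lies in one of the two summands. If $z\in\operatorname{im}\xi$ then $z\in k[\xi]\,\xi z$, and $z$ cannot represent a nonzero element of a trivial subquotient. An eigenvector which does represent such an element is therefore killed by $\g_{x'}$. This contradicts Lemma~\ref{lem.faithful}(c) and proves the claim.

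By the Jordan--H\"older theorem, all weights of \eqref{e.trivial} occur in $K_{x'}$, with multiplicity. They include $\chi$ and, for each $j$, one of $\psi_j$ and $\psi_j-\chi$. These weights are nonzero by Proposition~\ref{prop.dim}(b). By induction they can be completed to $r$ generators of $A$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem.smooth}
The scheme $Z_e$ is smooth at $x$.
\end{lem}

\begin{proof}
Let $H_0=\bigcap_j\ker\psi_j$. Since $A$ cannot be generated by $r-1$ elements, Lemma~\ref{lem.weights} shows that no weight of $N_x/K_x$ lies in the subgroup generated by the $\psi_j$. Hence $N_x^{H_0}=K_x$. Let $X_0$ be the component of $X^{H_0}$ through $x$.

For an eigenvector $\xi\in\g_x$, the tangent space of the smooth variety $(X^\xi)^{H_0}$ surjects onto $K_x$. So the action map
\[
C_G(H_0)^0\times(X^\xi)^{H_0}\to X^{H_0}
\]
is smooth at $(1,x)$. Choose a section $(g,z)$ through $(1,x)$ over the completion of $X_0$ at $x$. Then $\operatorname{Ad}(g)\xi$ is a section of the kernel of $\g\otimes\cO\to T_X$ over this completion, with value $\xi$ at $x$. Let $\xi$ run through a basis of $\g_x$. We find that the kernel has dimension at least $e$ at the generic point of $X_0$, so $X_0\subset Z_e$.

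By \eqref{e.tangent}, the morphism $G^0\times X_0\to Z_e$ is surjective on tangent spaces at $(1,x)$. Its source is smooth, so $\dim_xZ_e\ge\dim T_xZ_e$.
\end{proof}

\begin{prop}\label{prop.reduce}
There is a sequence $\pi\colon\tX\to X$ of blowups of $G$-stable closed subschemes with the following properties, for general $x\in F$.

(a) At each stage there are finitely many $H$-fixed points over $x$, and there is at least one. Each of them is a smooth point of the variety, and also of the center of the next blowup if it lies on that center. Near each of them the fixed locus maps isomorphically to an open subset of $F$.

(b) All points of $\tX^H$ over $x$ are good.

(c) The finite group $\Gamma=C_G(H)\cap G_x(k)$ fixes each point $y\in\tX^H$ over $x$, and acts trivially on $N_y^H$.
\end{prop}

\begin{proof}
At a given stage let $e$ be the maximum of $\dim\g_y$ over the fixed points $y$ above $x$. If $e>0$, blow up the closure of the subscheme $Z_e$ of the smooth locus. Among these $y$, it contains only those where the maximum is attained. It is smooth there by Lemma~\ref{lem.smooth}, with normal space $N_y/K_y$. The new fixed points are the eigenlines of this space. By Proposition~\ref{prop.dim}(b) their weights are distinct, so (a) persists. By Lemma~\ref{lem.faithful}(c) the maximum drops, which gives (b).

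Since $\Gamma$ commutes with $H$, it preserves each of these eigenlines. Since $C_G(H)$ is finite and $x$ is general, $\Gamma$ fixes $F$ pointwise. Together with (a), this gives (c).
\end{proof}

\section{Definition of $i(X,F,H)$}\label{s.def}

We keep the notation of Proposition~\ref{prop.reduce}. For $y\in\tX^H$ over $x$, let $\det y$ be the determinant of the component through $y$. We shall show that its class modulo $U$ does not depend on $y$.

A \emph{link} from $y$ to $y'$ is an $H$-morphism $\phi$ from $\bbP^1$ to the fiber over $x$, with $\phi(0)=y$ and $\phi(\infty)=y'$. Here $H$ acts on $\bbP^1$ by scaling through some character $\theta$.

\begin{lem}\label{lem.chain}
Any two points of $\tX^H$ over $x$ are joined by a chain of links.
\end{lem}

\begin{proof}
We use induction on the number of blowups. Two fixed points over the same point of the previous stage are joined by a line in the exceptional fiber. So it suffices to lift links. A link not contained in the center lifts uniquely. Suppose a link lies in the center. By Proposition~\ref{prop.reduce}(a), the variety and the center are smooth at its generic point. An eigenvector among the rational sections of the pulled-back normal bundle gives an equivariant rational lift, which extends to $\bbP^1$.
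\end{proof}

\begin{prop}\label{prop.link}
If there is a link from $y$ to $y'$ in $\tX$, then $\det y'\in U\cdot\det y$.
\end{prop}

\begin{proof}
Both determinants generate $\bbZ/q$, so we may assume $q>2$. Let $H'=\ker\theta$, and let $T$ and $h$ be as in Lemma~\ref{lem.torus}. Denote the nonzero weights of $N_y$ and $N_{y'}$ by $\chi_j$ and $\chi'_j$.

\smallskip
\emph{Step 1: the stabilizers.} Put $S_0=T\cap G_y$ and $S=S_0H$. The group $S$ is finite of order invertible in $k$, so it acts faithfully on $N_y$. We claim that $S$ is abelian.

If not, $h$ moves some weight space of the normal abelian subgroup $S_0H'$, in an orbit of length $m\ge2$. Then $N_y$ has $H$-weights $\rho_j=\rho_0+j\theta'$ for $j\in\bbZ/m$, where $\theta'$ has order $m$. Choose $j$ with $\rho_j\neq0$. We have $\rho_{j-1}-2\rho_j+\rho_{j+1}=0$ and $\rho_{j\pm1}\ne\rho_j$. The nonzero weights form a basis of $A/qA$, so $q$ divides $2$. This is a contradiction.

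By Proposition~\ref{prop.reduce}(c) it follows that $S_0=T\cap\Gamma$. By symmetry, $S_0=T\cap G_{y'}$ as well. Moreover, $S$ acts trivially on $N_y^H$. Its action on the other weight lines extends $\chi_1,\dots,\chi_r$ to $S$ and embeds $S$ in $\bbG_m^r$. In particular, the $q$-torsion subgroups satisfy
\begin{equation}\label{e.torsion}
S[q]=H[q]\simeq(\bbZ/q)^r .
\end{equation}

\smallskip
\emph{Step 2.} We claim that there is $t\in T$ such that $c\colon g\mapsto t^{-1}gt$ maps $H$ into $S$ and
\begin{equation}\label{e.c}
\det y'=\pm(\chi_1\circ c)\wedge\dots\wedge(\chi_r\circ c).
\end{equation}
Let $Q$ be the closure of $T\cdot\phi(\bbP^1)$. It is irreducible, stable under $TH$, and fixed pointwise by $H'$. If $\dim Q=\dim T$, then the orbits of $y$ and $y'$ are both dense in $Q$. So $y'=ty$ for some $t\in T$, and this $t$ has the required properties.

Suppose $\dim Q=\dim T+1$. We have $\pi(Q)\subset\overline{Tx}$. The orbit $Tx$ is a quotient torus of $T$, on which $H$ has finitely many fixed points. So $T_x(Tx)^H=0$. Since $d\pi$ is injective on $(T_y\tX)^H$, we get $(T_yQ)^H=0$. Also $T_yQ\subset(T_y\tX)^{H'}$, and at most one $\chi_j$ lies in the cyclic group $\bbZ\theta$. Counting dimensions, we see that $Q$ is smooth at $y$. After renumbering, the divisor $Ty\subset Q$ has normal weight $\chi_1\in\bbZ\theta$ at $y$. The same holds for $y'$ and $\chi_1'$.

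Let $m$ be the order of $\chi_1(S_0)$. An element of $S_0$ acts trivially on $Q$ exactly when it acts trivially on $T_yQ$, that is, when it lies in $\ker\chi_1$. Hence $m$ is the same for $y$ and $y'$.

We show that the orders of $T$-invariant rational functions along $Ty$ form the group $m\bbZ$. By Sumihiro's theorem \cite{Su}, $Ty$ is closed in a smooth $T$-stable affine open subset of $Q$. So there is a $T$-eigenfunction vanishing to order one along $Ty$, and its weight on $S_0$ is $\chi_1$. Moreover, the weights of the rational $T$-eigenfunctions of order zero along $Ty$ are exactly the characters of $T/S_0$. The assertion follows.

By L\"uroth's theorem, $k(Q)^T$ is the function field of a projective line. The divisors $Ty$ and $Ty'$ define $H$-fixed points of this line, with tangent weights $m\chi_1$ and $m\chi_1'$. The weights at two fixed points of a projective line are equal or opposite. Thus $m(\epsilon\chi_1'-\chi_1)=0$ for some $\epsilon=\pm1$. Choose $\tau\in S_0$ with $\chi_1(\tau)=(\epsilon\chi_1'-\chi_1)(h)$. By Lemma~\ref{lem.torus} there is $t\in T$ with $t^{-1}ht=\tau h$. Then $c(H)\subset S$ and $\chi_1\circ c=\epsilon\chi_1'$.

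The points $y$ and $y'$ lie in a connected subset of the smooth locus of $\tX$ which is fixed by $H'$. So their tangent spaces are isomorphic $H'$-modules. After renumbering, $\chi_j'\equiv\chi_j\equiv\chi_j\circ c$ modulo $\bbZ\theta$ for $j\ge2$. Since $\chi_1'\wedge\theta=0$, we obtain \eqref{e.c}.

\smallskip
\emph{Step 3: passing to the normalizer.} By \eqref{e.torsion}, $c$ restricts to an automorphism of $H[q]$. Then \eqref{e.c} says that $\det y'=\pm\det(c|_{H[q]})\det y$. The map $g\mapsto c(g)g^{-1}$ is a homomorphism from $H$ onto the cyclic group generated by $\tau=c(h)h^{-1}\in S_0$. Write $\tau=\prod_\ell\tau_\ell$ for its primary decomposition. Let $\tau'$ be the product of those $\tau_\ell$ which lie in $H$. Choose $t'\in T$ with $t'^{-1}ht'=\tau'h$. Then $t'$ normalizes $H$; let $c'$ be the induced automorphism.

It suffices to show that $c$ and $c'$ have the same determinant on $H[\ell^b]$, whenever $\ell^b$ exactly divides $q$. If $\tau_\ell\in H$, they agree on this group. If $\tau_\ell\notin H$, then $c'$ is the identity on it, and $\tau_\ell$ has order greater than $\ell^b$ by \eqref{e.torsion}. So $J=\langle\tau_\ell\rangle\cap H[\ell^b]$ is cyclic of order $\ell^b$, and is a direct summand of $H[\ell^b]$. Now $c$ is the identity on $J\subset T$ and on $H[\ell^b]/J$. Hence its determinant is $1$.
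\end{proof}

\begin{defn}
For each pair $(X,F)$ fix $\tX$ as in Proposition~\ref{prop.reduce}. We let $i(X,F,H)\in\bigwedge^rA/U$ be the class of $\det\widetilde F$, where $\widetilde F$ is any component of $\tX^H$ dominating $F$. By Lemma~\ref{lem.chain} and Proposition~\ref{prop.link}, the choice of $\widetilde F$ does not matter.
\end{defn}

\begin{lem}\label{lem.center}
Let $f\colon X\dashrightarrow Y$ be a birational map of smooth $G$-varieties, and let $\gamma_\alpha$ be a branch of a good extremal component $F\subset X^H$. Suppose that the center of $f(\gamma_\alpha)$ is the generic point of an extremal component $E$. Then $E$ is birational to $F$, and $i(Y,E,H)$ is the class of $\det F$.
\end{lem}

\begin{proof}
The branch lifts through the proper morphism $\widetilde Y\to Y$. Its new center lies over the generic point of $E$. So it is the generic point of a good extremal component birational to $E$. Apply Proposition~\ref{prop.transport}.
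\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ext}]
For (a), apply Lemma~\ref{lem.center} to the identity map. For (b), apply it to the morphism from the smooth locus of $\widetilde{X'}$ to $X$. Uniqueness follows from Proposition~\ref{prop.reduce}.
\end{proof}

\section{Proofs of Theorems~\ref{thm.main} and~\ref{thm.cones}}\label{s.proof}

It remains to show that a branch of a non-ruled component satisfies the hypothesis of Lemma~\ref{lem.center}. Let $F\subset X^H$ be good and extremal. Let $f\colon X\dashrightarrow Y$ be a birational $G$-map, with $Y$ smooth and projective. Fix an archimedean order $\alpha$, and use it to view $\bbZ^r$ as a subgroup of $\bbR$. A \emph{model} is a variety obtained from $Y$ by finitely many operations of two kinds: passing to a $G$-stable open subset containing the center of the branch, and blowing up a smooth $G$-stable subvariety.

\begin{prop}\label{prop.unif}
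On some model the center of the branch is the generic point of an extremal component.
\end{prop}

\begin{proof}
The field $\mathcal L=k(G^0\times V)$ is a finite separable extension of $k(X)=k(Y)$. Let $v$ be the monomial valuation of $\mathcal L$ along $G^0\times F$ defined by $u_1,\dots,u_r$ and $\alpha$. Its restriction to $k(Y)$ is $G$-invariant. If $\zeta$ is the center of the branch on a model, then the center $\eta$ of $v$ is the generic point of $G^0\cdot\overline{\{\zeta\}}$. It suffices to find a model on which $\eta$ has codimension at most $r$. Indeed, we then have $\dim\overline{\{\zeta\}}\ge n-r$, and Proposition~\ref{prop.dim}(a) applies.

\smallskip
\emph{Step 1: a maximal model.} A \emph{frame} on a model is a regular system of parameters $t_1,\dots,t_a,w_1,\dots,w_s$ at $\eta$, in which the $t_i$ are local equations of $G$-stable divisors. Let $\Lambda\subset\bbZ^r$ be the group generated by the $v(t_i)$. The residue field of $v$ is finitely generated over $k$, so its subfields containing $k$ satisfy the ascending chain condition. Hence we can choose a framed model for which the pair $(k(\eta),\Lambda)$ is maximal under inclusion.

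Blowing up $t_i=t_j=0$ gives a framed model with the same $\Lambda$. If $v(t_i)<v(t_j)$, the only change in the frame is that $t_j$ becomes $t_j/t_i$. If the two values are equal, $a$ drops. Call these blowups \emph{toric}. Any ideal generated by monomials in the $t_i$ becomes principal after finitely many toric blowups \cite{Go}. Applying this to two monomials of equal value, we may assume that the $v(t_i)$ are linearly independent, so $a\le r$. In the same way, any given Laurent monomial in the $t_i$ of positive value can be made regular.

We must show that $s=0$. Suppose $s\ge1$. Then $a\ge1$, since otherwise blowing up $\overline{\{\eta\}}$ would enlarge $\Lambda$.

\smallskip
\emph{Step 2: a dilatation.} Let $\lambda=\min_jv(w_j)$. Consider the ideal generated by the $w_j$ and by the monomials in the $t_i$ of value at least $\lambda$. Modulo this ideal, every element of $\cO_\eta$ is a sum of distinct monomials in the $t_i$ of smaller value, with unit coefficients. Therefore the ideal equals $\{z\in\cO_\eta: v(z)\ge\lambda\}$, and it is the stalk of a $G$-stable ideal sheaf. After toric blowups it generates an ideal $(w_1,\dots,w_s,m)$, where $m$ is a monomial in the $t_i$ with $v(m)\ge\lambda$. This ideal is again $G$-stable.

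If $t_i$ divides $m$, then $(w_1,\dots,w_s,t_i)$ defines a smooth $G$-stable subvariety near $\eta$. Blow it up. There are three possibilities.
\begin{itemize}
\item If $v(t_i)<\lambda$, we are in the same situation as before, with $w_j/t_i$, $m/t_i$ and $\lambda-v(t_i)$ in place of $w_j$, $m$ and $\lambda$. We then repeat the operation. This case occurs only finitely many times.
\item If $v(t_i)>\lambda$, the exceptional divisor and the strict transforms of the old divisors belong to a frame with group $\Lambda+\bbZ\lambda$. By maximality, $\lambda\in\Lambda$.
\item If $v(t_i)=\lambda$, then again $\lambda\in\Lambda$.
\end{itemize}
Thus the original $\lambda$ lies in $\Lambda$.

Now start Step 2 again, having first made the monomial of value $\lambda$ regular. This time $v(m)=\lambda$, and the process ends with a localization of $\cO_\eta[w_1/m,\dots,w_s/m]$. By maximality the residue field is unchanged. So we obtain a maximal framed model with frame
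\begin{equation}\label{e.frame}
t_1,\dots,t_a,\quad w_1/m-c_1,\ \dots,\ w_s/m-c_s .
\end{equation}
The $c_j$ can be taken in the local ring $\cO_0$ of $\eta$ on the model reached at the end of Step 1.

\smallskip
\emph{Step 3: iteration.} Let $t_i$, $w_j$ now denote the frame of $\cO_0$. Repeating Step 2 indefinitely, we obtain elements $w_{j,\nu}$ and Laurent monomials $m_\nu$ in the $t_i$ such that
\[
w_{j,0}=w_j,\qquad w_{j,\nu+1}=w_{j,\nu}-c_{j,\nu}m_\nu,\qquad v(m_\nu)=\min_jv(w_{j,\nu}).
\]
Here $c_{j,\nu}\in\cO_0$, and the $w_{j,\nu+1}/m_\nu$ are the last $s$ members of the successive frames \eqref{e.frame}. In particular, the values $v(m_\nu)$ increase strictly.

Take a ring $\cO_P\subset\mathcal L$ as in Section~\ref{s.branch}, formed for $G^0\times F\subset G^0\times V$. Choose it so that it contains $\cO_0$ and each $t_i$ is a unit times a monomial in the $u_j$. The values of the nonzero elements of $\cO_P$ lie in $P$. A Laurent monomial in the $t_i$ whose value lies in $P$ belongs to $\cO_P$. By induction, all $w_{j,\nu}$ and $m_\nu$ lie in $\cO_P$. The finitely generated monoid $P\subset\bbR_{\ge0}$ has only finitely many elements below any bound. Hence $v(m_\nu)\to\infty$.

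On the other hand, let $\Theta\subset\Omega^1_{\mathcal L/k}$ be the module spanned by all forms $dz/z$ over the valuation ring of $v$. It is finitely generated, by the $du_j/u_j$ and the regular forms at the generic point of $G^0\times F$. So its top exterior power is free of rank one. Let $\omega$ generate the top forms on $\cO_0$ with logarithmic poles along $t_1\cdots t_a=0$. It remains nonzero over $\mathcal L$, by separability. A toric blowup preserves such a generator, and passing to \eqref{e.frame} divides it by $m^s$. Hence $\omega/m_\nu^s$ lies in the top exterior power of $\Theta$ for every $\nu$. Since $s\geq1$, the values $v(m_\nu)$ are bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Replacing $X$ by the smooth locus of $\tX$, we may assume that $F$ is good. (Projectivity of $X$ is not needed here.) Choose an archimedean $\alpha$ and a model $Y'$ as in Proposition~\ref{prop.unif}. By Lemma~\ref{lem.center}, the center of the branch on $Y'$ is the generic point of an extremal component birational to $F$. In particular, this component is not ruled.

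Recall from Section~\ref{s.fixed} the two kinds of fixed components on a smooth blowup. A non-ruled projective bundle has relative dimension zero. So a non-ruled extremal component maps birationally onto a fixed subvariety of dimension $n-r$, which is again an extremal component. Descending from $Y'$ to $Y$, we find that the center of $f(\gamma_\alpha)$ on $Y$ is the generic point of an extremal component $E$. Lemma~\ref{lem.center} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cones}]
Fix slices and parameters for all non-ruled extremal components. Let $F$ be one of those in $X$, and let $\alpha\in\Omega$ be arbitrary. The point $f(\gamma_\alpha)$ is defined over some $\cO_P^h$. So its center is the same for all orders in the open set $\Omega_P$ of orders that are nonnegative on $P$. This set contains archimedean orders. By the preceding proof, the center is the generic point of a non-ruled extremal component $E$.

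Proposition~\ref{prop.transport} now gives $\beta$ and $M$. We obtain a map
\[
\Phi_f\colon\bigsqcup_F\Omega\to\bigsqcup_E\Omega,\qquad(F,\alpha)\mapsto(E,\beta).
\]
Since $f^{-1}(\delta_\beta)=g^{-1}\gamma_\alpha$, the map $\Phi_{f^{-1}}$ is inverse to $\Phi_f$. Enlarge $P$ so that $g$ and $\delta_\beta$ are defined over $\cO_P^h$, and each $w_j$ pulls back to a unit times a monomial. Then the same factorization serves all orders in $\Omega_P$. Hence $E$ and $M$ are constant on $\Omega_P$, and $\beta$ is the pullback of the order by $M$.

By compactness, finitely many such sets $\Omega_P$ cover $\Omega$. The dual cones of these $P$ cover $\sigma_F$. Cut $\sigma_F$ along the hyperplanes spanned by their facets, and apply the appropriate $M^t$ to each piece. Archimedean orders correspond to rays with $\bbQ$-independent coordinates. Such rays are dense and avoid all rational hyperplanes. Since $\Phi_f$ is bijective on them, the images of the pieces cover $\bigsqcup_E\sigma_E$ and have disjoint interiors.
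\end{proof}

\section{Linear representations and examples}\label{s.ex}

\begin{proof}[Proof of Corollary~\ref{cor.lin}]
The fixed locus of $B\times\bbP(V\oplus k)$ consists of $r+1$ copies of $B$, each extremal with determinant $\pm\det V$; see \cite[Example 4.4]{RY}. Thus necessity in (a) follows from Theorem~\ref{thm.main}.

By \cite[Corollary 2.5]{RY}, two generating $d$-tuples of $A$ whose exterior products agree up to sign differ by an element of $\mathrm{GL}_d(\bbZ)$. That element defines a monomial birational map between the corresponding representations. For $d=r$ this gives sufficiency in (a). Since $\bigwedge^{r+1}A=0$, it also shows that $\bbA^1\times V$ and $\bbA^1\times W$ are birational, which gives (b).
\end{proof}

From now on $k$ has characteristic zero, and \eqref{e.standing} is no longer assumed.

\begin{remark}\label{rem.standing}
Suppose \eqref{e.standing} fails. Then $G$ contains either a copy of $\bbG_m$ centralized by $H$, or a copy of $\bbG_a$ normalized by $H$. On a projective $G$-variety, the limit at infinity of an $H$-fixed point under this subgroup is $H$-fixed and has infinite stabilizer. So the hypotheses of \cite[Theorem 1.1]{RY} imply \eqref{e.standing} as soon as $X^H\ne\emptyset$.
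\end{remark}

In each of the following examples, good fixed points with different determinants lie over a single smooth point.

\begin{example}[The normalizer is needed]
Let $\ell$ be an odd prime and $\omega$ a primitive $\ell$th root of unity. Let $h$ act on $X=\bbA^\ell$ by $(x_1,\dots,x_\ell)\mapsto(\omega x_\ell,x_1,\dots,x_{\ell-1})$. Put $H=\langle h\rangle\simeq\bbZ/\ell^2$ and $G=TH$, where $T$ is the diagonal torus of $\mathrm{SL}_\ell$. Then \eqref{e.standing} holds and $n=r=1$. The blowup of the origin has $\ell$ fixed points, all good. Their determinants are the $\ell$ characters $\chi$ with $\chi(h)^\ell=\omega$. No two of these agree up to sign.
\end{example}

\begin{example}[The centralizer must be finite]
Let $H=\mu_5$, with tautological character $\chi$. Let $G=\bbG_m\times H$ act on $\bbA^2$ by $(s,\omega)(x,y)=(s\omega x,s^{-1}y)$. Consider the toric divisor over the origin with ray $(a,5)$, for $a=1,2$. Its general point is good and $H$-fixed, with determinant $a^{-1}\chi$. Here $U=\{\pm1\}$, so the two values differ modulo $U$.
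\end{example}

\begin{example}[The group must be reductive]
Let $H=\mu_5$ and let $G=\bbG_a\rtimes H$ act on $\bbA^2$ by $s(x,y)=(x,y+sx)$ and $\omega(x,y)=(\omega^2x,\omega y)$. Then $N_G(H)=H$. On the blowup of the origin, the point $x=y/x=0$ is good and has determinant $2\chi$.

Now consider the Danielewski surface $w^2=1+uz$, with the action
\[
s(u,w,z)=(u,\,w+su,\,z+2sw+s^2u),\qquad\omega(u,w,z)=(\omega u,w,\omega^{-1}z).
\]
Its quotient by $(u,w,z)\mapsto(-u,-w,-z)$ is smooth. It maps birationally and equivariantly to $\bbA^2$ by $(x,y)=(u^2,uw)$. The class of $(0,1,0)$ is a good fixed point over the origin, with determinant $\chi\ne\pm2\chi$.
\end{example}

\end{document}
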